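\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\x}{\bm{x}}
\newcommand{\y}{\bm{y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}

\title{Bihomogeneous systems with a zero-dimensional projection:\\ short proofs and the Macaulay bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Bus\'e, Checa and Tsigaridas attach multiplication maps to a bihomogeneous system whose solution set has a finite projection. They recover the projection from the relations and the eigenvalues of these maps, in single exponential time. We give short, elementary proofs of these results. The maps are built first, they commute by a one-line computation, and their other properties follow by evaluating polynomials at them. The degree bound comes from applying one lemma on graded complexes twice. We need no Castelnuovo--Mumford regularity, primary decomposition, local cohomology or spectral sequences. The argument also extends the Macaulay bound to positive-dimensional fibers, which was left open, and it lowers the complexity estimate.
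\end{abstract}

\section{Introduction}

A polynomial system with finitely many solutions can be solved by linear algebra once we know the matrices of multiplication by the variables. Bender, Bus\'e, Checa and Tsigaridas \cite{BBCT} showed that such matrices also exist for a bihomogeneous system with infinitely many solutions, provided that the first group of variables takes only finitely many values on them. The purpose of this paper is to prove their result more simply. The idea is already visible in their motivating example.

\paragraph{Computing eigenvalues}
Let $Q$ be a square matrix and consider the equations $x_1\y=x_0Q\y$. Their solutions project onto the eigenvalues of $Q$, and the fibers are the projectivized eigenspaces. Let $x_0$ act as the identity on the linear forms in $\y$, and let $x_1$ act by the substitution $\y\mapsto Q\y$. This action kills the equations. Hence no nonzero linear form in $\y$ is killed by a power of $x_0$ modulo the equations, and we see this without looking at any syzygy. We will show that the same reasoning works in general.

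\paragraph{Problem statement}
We are given a bihomogeneous ideal $I$, with zero set $V(I)\subset\PP^n\times\PP^m$, such that the projection $\pi(V(I))\subset\PP^n$ is finite. We want a Gr\"obner basis of an ideal defining this projection, and matrices whose eigenvalues are the coordinates of its points.

\paragraph{Context and contributions}
The method of \cite{BBCT} works in one \emph{admissible} bidegree $(a,b)$ of the quotient ring. Its central theorem says that the multiplication maps in this bidegree form a commutative algebra, whose ideal of relations is the dehomogenization of an ideal $J_b$ that approximates the elimination ideal. We prove this theorem, together with the results that support it and make it effective:
\begin{itemize}
\item admissibility persists as $a$ grows (\cite[Theorem 2.3]{BBCT}; Theorem~\ref{thm:stable} below);
\item the relations among the maps are given by $J_b$, and FGLM computes them (\cite[Theorem 3.6, Corollary 3.7]{BBCT}; Theorem~\ref{thm:kernel} and Corollary~\ref{cor:fglm});
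\item the eigenvalues are given by the zeros of $J_b$, with local lengths as multiplicities (\cite[Theorems 3.9, 3.13]{BBCT}; Theorem~\ref{thm:eigen});
\item an explicit bidegree is admissible, and the total cost is single exponential (\cite[Theorems 4.1, 4.2, 4.5]{BBCT}; Theorems~\ref{thm:bound} and~\ref{thm:cost}).
\end{itemize}

In \cite{BBCT}, persistence comes first. It is derived from regularity bounds on syzygies, following Bayer and Stillman \cite{BS}, and commutativity is then deduced from it. The eigenvalues require primary decomposition, local cohomology and the Grothendieck--Serre formula. The bounds require spectral sequences for two different complexes. We know of no other proof of these results.

We reverse the first two steps. Commutativity follows directly from the definition of admissibility, and it gives an evaluation map that proves persistence. This map identifies every multiplication map with a polynomial in the commuting operators, and a triangular form then gives the eigenvalues. For the bounds, we apply one lemma to the Koszul complex, once for each group of variables.

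The bound we obtain is also smaller. The authors of \cite{BBCT} leave open whether the multihomogeneous Macaulay bound \cite{BFT,BCN} is admissible when the fibers have positive dimension. Corollary~\ref{cor:macaulay} shows that it is, apart from one explicit boundary case. In that case it fails even for finitely many solutions, so the bounds printed in \cite{BBCT} need a small correction (Remark~\ref{rem:compare}).

Our tools are classical. Deriving normal forms from commuting operators is Mourrain's idea \cite{Mou}; see \cite{Kriegl} for modules. The closest model for Section~\ref{sec:adm} is the proof of the flat extension theorem by Laurent and Mourrain \cite[\S2]{LM}, who also prove commutativity first and then evaluate. Triangularization is a standard route to the eigenvalue theorem \cite{CGT}. Lemma~\ref{lem:top} is in the spirit of Lazard's proof of the Macaulay bound \cite{Laz}, and is a finite-length form of known regularity estimates for complexes \cite{GLP,CFN}. What we contribute is the way these tools are combined, and the resulting bound. We prove all that we use from them.

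\paragraph{Organization of the paper}
Section~\ref{sec:adm} constructs the commuting operators and proves persistence. Section~\ref{sec:maps} determines their relations and their eigenvalues. Section~\ref{sec:bounds} contains the degree and complexity bounds. We do not revisit the comparison with bigeneric initial ideals in \cite[\S5]{BBCT}.

\paragraph{Notation}
Let $k$ be a field; points have coordinates in its algebraic closure $\bar k$. We write $R_X=k[x_0,\dots,x_n]$, with $n\ge1$, and $R=R_X[y_0,\dots,y_m]$, bigraded by the degrees in $\x$ and in $\y$. The ideal $I\subset R$ is generated by forms $f_1,\dots,f_l$ of bidegrees $(a_i,b_i)$. For a given $b\in\NN$ we put
\[
M=\bigoplus_d M_d,\qquad M_d=(R/I)_{d,b},\qquad J_b=\Ann_{R_X}M=(I:\langle\y\rangle^b)\cap R_X,
\]
and $\pi_b(V(I))=V(J_b)\subset\PP^n$. The graded $R_X$-module $M$ is generated in degree $0$ by the $N_b=\binom{b+m}{m}$ monomials $\y^\beta$ of degree $b$. Brackets denote classes modulo $I$.

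\section{Admissible bidegrees}\label{sec:adm}

\begin{definition}\label{def:adm}
A bidegree $(a,b)\in\NN^2$ is \emph{admissible}, with \emph{admissible form} a nonzero linear form $h\in R_X$, if $I$ is generated by forms of degree at most $a$ in $\x$, and
\[
\dim_k M_a=\dim_k M_{a+1},\qquad M_a=hM_{a-1}.
\]
\end{definition}

The last condition says that $(R/(I,h))_{a,b}=0$. Definition 2.1 of \cite{BBCT} asks in addition that the generators have degree at most $b$ in $\y$. We never use this, so our results cover all bidegrees that are admissible in their sense.

\begin{theorem}\label{thm:stable}
Let $(a,b)$ be admissible with form $h$, and put $W=M_a$.
\begin{itemize}
\item[i)] The equations $h\,X_iw=x_iw$, for $w\in W$, define commuting operators $X_0,\dots,X_n$ on $W$, and $h(X)=\Id$.
\item[ii)] There is a $k$-linear map $\rho:M\to W$, equal to the identity on $W$, such that $\rho(gu)=g(X)\rho(u)$ for all $g\in R_X$ and $u\in M$.
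\item[iii)] Multiplication by $h^t$ is a bijection $W\to M_{a+t}$ for every $t\ge0$. In particular, $(a',b)$ is admissible with form $h$ for every $a'\ge a$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $M$ is generated in degree $0$, multiplying $M_a=hM_{a-1}$ by the variables gives $M_{d+1}=hM_d$ for all $d\ge a$. So the maps in iii) are onto, and $h:W\to M_{a+1}$ is bijective by the equality of dimensions.

i) This bijection defines the $X_i$, and gives both $h(X)=\Id$ and
\begin{equation}\label{eq:shift}
X_i(hu)=x_iu\qquad\text{for } u\in M_{a-1}.
\end{equation}
Hence $h\,X_iX_j(hu)=x_ix_ju$, which is symmetric in $i$ and $j$. Every element of $W$ has the form $hu$, so the $X_i$ commute.

ii) On the free $R_X$-module $\bigoplus_dR_{d,b}$, define $\rho(g\,\y^\beta)=g(X)[h^a\y^\beta]$. Then
\[
\rho(f)=[h^{a-d}f]\qquad\text{for } f\in R_{d,b},\ 0\le d\le a.
\]
Indeed, this holds for $d=0$. If it holds for $f$ and $d<a$, then \eqref{eq:shift} gives $\rho(x_if)=X_i[h^{a-d}f]=[h^{a-d-1}x_if]$. Thus $\rho$ kills $I_{d,b}$ for $d\le a$. These spaces generate the $R_X$-module $\bigoplus_dI_{d,b}$, so $\rho$ descends to $M$. The case $d=a$ says that it is the identity on $W$.

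iii) We have $\rho(h^tw)=h(X)^tw=w$, so multiplication by $h^t$ is injective on $W$.
\end{proof}

\begin{example}\label{ex:one}
Let $n=1$, let $Q$ be a matrix of size $m+1$, and let $I$ be generated by the entries of $x_1\y-x_0Q\y$. For $b=1$, the classes $[x_0^dy_j]$ form a basis of $M_d$. So $(1,1)$ is admissible with $h=x_0$, and the matrix of $X_1$ is $Q^\top$.
\end{example}

\subsection{Geometry and admissible bidegrees}

For a point $\xi\in\PP^n$ with chosen coordinates, let $I_\xi\subset\bar k[\y]$ be the ideal generated by the forms $f_i(\xi,\y)$.

\begin{lemma}\label{lem:fiber}
For every $b\in\NN$, we have $\xi\in\pi_b(V(I))$ if and only if $(\bar k[\y]/I_\xi)_b\ne0$. In particular, $\pi(V(I))\subseteq\pi_b(V(I))$.
\end{lemma}

\begin{proof}
By Nakayama's lemma, the annihilator of the finitely generated module $M$ vanishes at $\xi$ exactly when the fiber of $M$ at $\xi$ is nonzero. This fiber is $(\bar k[\y]/I_\xi)_b$. It is nonzero whenever $I_\xi$ has a zero in $\PP^m$.
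\end{proof}

\section{Multiplication maps}\label{sec:maps}

We keep the setting of Theorem~\ref{thm:stable} and put $D=\dim_kW$. The ring $(R_{X,h})_0$ consists of the fractions $g/h^t$, where $g\in R_X$ is a form of degree $t$. As in \cite{BBCT}, the \emph{multiplication map} $m_{g/h^t}$ is the composition
\[
W\xrightarrow{\ g\ }M_{a+t}\xrightarrow{\ (h^t)^{-1}\ }W.
\]

\begin{theorem}\label{thm:kernel}
We have $m_{g/h^t}=g(X)$. The assignment $g/h^t\mapsto m_{g/h^t}$ is a well-defined ring homomorphism $(R_{X,h})_0\to\End_k(W)$, and its kernel is $(J_bR_{X,h})_0$.
\end{theorem}

\begin{proof}
If $gw=h^tw'$ with $w,w'\in W$, then applying $\rho$ gives $g(X)w=w'$. So the assignment is evaluation at the commuting operators $X_i$. It is a well-defined homomorphism because $h(X)=\Id$.

If $g\in J_b$, then $gW=0$, so $m_{g/h^t}=0$. Conversely, if $m_{g/h^t}=0$, then $gh^aM_0\subseteq gW=0$. As $M_0$ generates $M$, we get $gh^a\in J_b$, and so $g/h^t=gh^a/h^{t+a}\in(J_bR_{X,h})_0$.
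\end{proof}

When $h=x_0$, the kernel is an ideal of $k[z_1,\dots,z_n]$, where $z_i=x_i/x_0$.

\begin{corollary}\label{cor:fglm}
Let $h=x_0$, and let $w_1,\dots,w_s$ generate $W$ under the action of the $X_i$. From these vectors and the matrices of $X_1,\dots,X_n$, the FGLM algorithm \cite{FGLM} computes a Gr\"obner basis of $(J_bR_{X,x_0})_0$, for any monomial order, in $O(n(sD)^3)$ arithmetic operations.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:kernel}, the ideal is the kernel of $p\mapsto(p(X)w_1,\dots,p(X)w_s)\in W^s$. FGLM runs through the monomials in increasing order, skips the multiples of the leading monomials already found, and tests each image for linear dependence on the earlier ones. At most $sD$ monomials have independent images, and each monomial tested, other than $1$, is a variable times one of these. So there are at most $nsD+1$ tests. Each costs $O((sD)^2)$ operations, including the computation of the image.
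\end{proof}

For the $w_j$ we may take a basis of $W$. We may also take the $N_b$ classes $[x_0^a\y^\beta]$, because $\rho$ is onto.

\subsection{Eigenvalues of multiplication maps}

Admissibility, the ideal $J_b$ and the maps are all compatible with field extension, so in this subsection we take $k=\bar k$. Let $\pp_\xi\subset R_X$ be the homogeneous prime ideal of $\xi\in\PP^n$.

\begin{theorem}\label{thm:eigen}
The set $\pi_b(V(I))$ is finite and $h$ vanishes at none of its points. For every $\varphi\in(R_{X,h})_0$,
\[
\det(\lambda\,\Id-m_\varphi)=\prod_{\xi\in\pi_b(V(I))}\bigl(\lambda-\varphi(\xi)\bigr)^{\mu_\xi},
\qquad \mu_\xi=\length M_{\pp_\xi}>0.
\]
\end{theorem}

\begin{proof}
The commuting operators $X_i$ preserve a complete flag $0=W_0\subset\dots\subset W_D=W$. Let $\xi_{j,i}$ be the scalar by which $X_i$ acts on $W_j/W_{j-1}$, and let $\xi_j=(\xi_{j,0},\dots,\xi_{j,n})$. Then $h(\xi_j)=1$, so $\xi_j$ defines a point of $\PP^n$. By Theorem~\ref{thm:kernel}, the determinant is $\prod_j(\lambda-\varphi(\xi_j))$.

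Since $x_iw=hX_iw$, the spaces $F_j=\bigoplus_{t\ge0}h^tW_j$ are submodules of $M$. By Theorem~\ref{thm:stable}\,iii), $F_j/F_{j-1}$ is free of rank one over $k[h]$, and $x_i$ acts on it as $\xi_{j,i}h$. So it is isomorphic to $R_X/\pp_{\xi_j}$. Moreover $M/F_D$ is killed by $\langle\x\rangle^a$. Localizing this filtration at $\pp_\xi$ gives
\[
\length M_{\pp_\xi}=\#\{j:\ \xi_j=\xi\text{ in }\PP^n\}.
\]
Finally, $M_{\pp_\xi}\ne0$ exactly when $\Ann M\subseteq\pp_\xi$, that is, when $\xi\in\pi_b(V(I))$.
\end{proof}

\begin{example}[Cont.\ Example~\ref{ex:one}]
Theorem~\ref{thm:kernel} says that $J_1$ dehomogenizes to the ideal of the minimal polynomial of $Q$. The lengths in Theorem~\ref{thm:eigen} are the algebraic multiplicities of the eigenvalues of $Q$.
\end{example}

\section{Complexity bounds}\label{sec:bounds}

Let $\alpha_j$ be the largest sum of at most $j$ of the numbers $a_1,\dots,a_l$. In this section, $h\in R_X$ is a nonzero linear form that vanishes at no point of $\pi(V(I))$. Such a form exists if $\pi(V(I))$ is finite and $k$ is infinite. Every admissible form has this property, by Lemma~\ref{lem:fiber} and Theorem~\ref{thm:eigen}.

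\begin{theorem}\label{thm:bound}
Let $(a,b)\in\NN^2$ satisfy
\[
a\ge\max\{\alpha_1,\ \alpha_n-n+1,\ \alpha_{n+1}-n\},\qquad b\ge\sum\nolimits_ib_i-m.
\]
Then $(a,b)$ is admissible with form $h$, and $\pi_b(V(I))=\pi(V(I))$.
\end{theorem}

The proof rests on the following lemma, in which bases are homogeneous.

\begin{lemma}\label{lem:top}
Let $C$ be a complex of finitely generated graded free $k[t_1,\dots,t_r]$-modules, each of whose homology modules vanishes in all large degrees. If $H_p(C)_d\ne0$, then $C_{p+r}$ has a basis element of degree at least $d+r$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. The complex $C'=C/t_rC$ is free over $k[t_1,\dots,t_{r-1}]$, with the same basis degrees, and we have the long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H_{p+1}(C')_{d+1}\to H_p(C)_d\xrightarrow{\ t_r\ }H_p(C)_{d+1}\to H_p(C')_{d+1}\to\cdots.
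\end{equation}
So the homology of $C'$ also vanishes in large degrees. We may increase $d$ to the top degree of $H_p(C)$. Then \eqref{eq:les} gives $H_{p+1}(C')_{d+1}\ne0$, and we apply the induction hypothesis to $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Let $K$ be the Koszul complex of $f_1,\dots,f_l$ over $R/hR$. The module $K_j$ has one basis element, of bidegree $\sum_{i\in\sigma}(a_i,b_i)$, for each set $\sigma$ of $j$ indices. Since $V(I,h)=\emptyset$, the Nullstellensatz puts a power of every $x_iy_j$ in $(I,h)$. So $(R/(I,h))_{d,e}=0$ when $d$ and $e$ are both large. The homology of $K$ is a finitely generated module over $R/(I,h)$. Hence there is a $c$ such that
\[
H_p(K)_{d,e}=0\qquad\text{for all $p$ and all } d,e\ge c.
\]

First fix $d\ge c$. Then $\bigoplus_eK_{d,e}$ is a complex of free $k[\y]$-modules, with basis degrees at most $\sum_ib_i<b+m+1$. Lemma~\ref{lem:top}, with $r=m+1$, gives $H_p(K)_{d,b}=0$ for all $p$.

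This says that the homology of $E=\bigoplus_dK_{d,b}$ vanishes in degrees $d\geq c$. Now $E$ is a complex of free modules over $R_X/hR_X$, a polynomial ring in $n$ variables, and $E_j$ has basis degrees at most $\alpha_j$. Lemma~\ref{lem:top}, with $r=n$, gives $H_p(E)_d=0$ for $d>\alpha_{p+n}-n$. In particular,
\[
H_0(E)_a=H_0(E)_{a+1}=H_1(E)_{a+1}=0.
\]
We have $E=L/hL$, where $L$ is the part of degree $b$ in $\y$ of the Koszul complex over $R$, and $H_0(L)=M$. As in \eqref{eq:les}, we get exact sequences
\[
H_1(E)_{d+1}\to M_d\xrightarrow{\ h\ }M_{d+1}\to H_0(E)_{d+1}.
\]
Taking $d=a-1$ and $d=a$ gives $M_a=hM_{a-1}$ and $M_a\cong M_{a+1}$. Since $a\ge\alpha_1$, the bidegree is admissible.

Finally, let $\xi\notin\pi(V(I))$. Then $\bar k[\y]/I_\xi$ has finite dimension, and hence so does the Koszul homology of the $f_i(\xi,\y)$. Lemma~\ref{lem:top} gives $(\bar k[\y]/I_\xi)_b=0$. By Lemma~\ref{lem:fiber}, $\pi_b(V(I))=\pi(V(I))$.
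\end{proof}

\begin{example}[Cont.\ Example~\ref{ex:one}]
For the eigenvalue problem with $m\ge1$, Theorem~\ref{thm:bound} gives exactly the bidegree $(1,1)$, while \cite[Theorem 4.2]{BBCT} gives $(m,1)$. For the running example of \cite{BBCT}, it gives $(2,6)$, where \cite[Example 4.3]{BBCT} reports $(83,6)$.
\end{example}

We can now decide exactly when the Macaulay bound is admissible, whatever the dimension of the fibers. The remaining results do not depend on this.

\begin{corollary}\label{cor:macaulay}
Let $(a,b)\in\NN^2$ satisfy $a\ge\max_ia_i$ and $(a,b)\ge\sum_i(a_i,b_i)-(n,m)$. Then $(a,b)$ is admissible with form $h$, unless all of the following hold:
\begin{itemize}
\item[i)] $a=\sum_ia_i-n$;
\item[ii)] at most $n$ of the $a_i$ are positive;
\item[iii)] the $f_i$ with $a_i=0$ have a common zero $\eta\in\PP^m$.
\end{itemize}
If all three hold, then $(a,b)$ is not admissible with any form.
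\end{corollary}

\begin{proof}
If i) fails, Theorem~\ref{thm:bound} applies. It also applies if ii) fails, since then $\alpha_n+1\le\alpha_{n+1}\le\sum_ia_i$. If iii) fails, then Lemma~\ref{lem:top}, applied to the Koszul complex over $k[\y]$ of the $f_i$ with $a_i=0$, gives $M=0$.

Suppose that all three hold, and let $h'\in R_X$ be any linear form. Substituting $\y=\eta$ maps $\bar k\otimes(R/(I,h'))_{a,b}$ onto the part of degree $a$ of
\[
\bar k[\x]/\langle h',\ f_i(\x,\eta):a_i>0\rangle.
\]
There are at most $n+1$ forms here, all of positive degree. Either they have a common zero in $\PP^n$, or they are a regular sequence of length $n+1$, whose quotient has top degree $\sum_ia_i-n=a$. In both cases the part of degree $a$ is nonzero.
\end{proof}

\begin{remark}\label{rem:compare}
Theorem 4.1 of \cite{BBCT} asserts admissibility from the Macaulay bound on, when $V(I)$ is finite. Theorem 4.2 there asserts it in general for $b\ge\sum_ib_i-m$ and $a\ge\sum_ia_iN_{b-b_i}-n$. Both need two provisos. First, their definition requires $I$ to be generated in bidegrees at most $(a,b)$, which the inequalities do not ensure. Second, the exceptional case above must be excluded. For instance, if $n=2$, $m=0$ and $I=\langle x_1^2,x_2^2\rangle$, then $(2,0)$ meets both bounds, but $\dim M_1=3<4=\dim M_2$.

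Under the first proviso, any $f_i$ whose bidegree is not at most $(a,b)$ is redundant and can be discarded. Then every $N_{b-b_i}$ is at least $1$. So Corollary~\ref{cor:macaulay} proves both statements in every case in which they hold.
\end{remark}

\begin{theorem}\label{thm:cost}
Assume that $x_0$ vanishes at no point of $\pi(V(I))$, and let $A,B\ge1$ be upper bounds for the $a_i$ and the $b_i$, respectively. For every $b\ge\max\{0,\sum_ib_i-m\}$, the ideal $(J_bR_{X,x_0})_0$ has zero set $\pi(V(I))$, and a Gr\"obner basis of it can be computed in $O((l+n)(3A)^{3n}N_b^6)$ arithmetic operations. For the smallest such $b$, this is
\[
O\bigl((l+n)\,(3A)^{3n}\,(lB)^{6m}\bigr).
\]
\end{theorem}

\begin{proof}
Take $a=(n+1)A-n$. By Theorem~\ref{thm:bound}, $(a,b)$ is admissible with form $x_0$, and $\pi_b(V(I))=\pi(V(I))$. The number of monomials of degree $a+1$ in $\x$ is
\[
P=\binom{(n+1)A+1}{n}\le\frac{(n+2)^n}{n!}\,A^n\le3^{n+2}A^n.
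\]
The Macaulay matrices of $I$ in bidegrees $(a,b)$ and $(a+1,b)$ have at most $lPN_b$ rows and $PN_b$ columns. Gaussian elimination gives bases of $M_a$ and $M_{a+1}$, and then the matrices of the $X_i$, in $O((l+n)(PN_b)^3)$ operations. Corollary~\ref{cor:fglm}, with $s=N_b$ and $D\le PN_b$, adds $O(nP^3N_b^6)$ operations. For the smallest $b$, the number $N_b$ is $1$ or $\binom{\sum_ib_i}{m}$, so it is at most $(lB)^m$.
\end{proof}

\begin{remark}
This implies the bound $O\bigl(l^{4n}A^{4n}(lB)^{4m(n+1)}\bigr)$ of \cite[Theorem 4.5]{BBCT}. If $l\ge n$, we have $(l+n)3^{3n}=O(l^{4n})$ and $6m\le4m(n+1)$. If $l<n$, there is nothing to compute. Indeed, a point $(\xi,\eta)\in V(I)$ would give the positive-dimensional subset $\{f_1(\x,\eta)=\dots=f_l(\x,\eta)=0\}$ of the finite set $\pi(V(I))$. So $V(I)$ is empty and the Gr\"obner basis is $\{1\}$.
\end{remark}

\end{document}
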